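\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{Maximal coherence of an interacting Bose condensate with fluctuating density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose condensate can have a definite phase while its density fluctuates macroscopically. For the grand canonical ideal gas, the ansatz $\psi_0\to e^{i\theta}\sqrt{\hat\rho_0}$ was recently shown to give the coherent fraction $|\av{\psi_0}|^2/\av{\hat\rho_0}=\pi/4$. We derive this representation for any stable Bose gas with a bounded integrable pair interaction, at any positive temperature. We construct a broken-symmetry state in which every gauge-invariant observable has exactly its thermal value and the representation holds with mean square error $O(1/V)$. Among all states with these thermal values, the largest anomalous average is $\av{\sqrt{\hat\rho_0}}+O(V^{-1/2})$, and attaining it fixes all the condensate correlation functions in the thermodynamic limit. In particular, $\pi/4$ is optimal for the ideal gas. For a trapped gas coupled to a finite reservoir, we establish the conjectured crossover from $\pi/4$ to $1$ in closed form. We also find the exact range of maximal coherent fractions allowed by a given $g^{(2)}(0)$.
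\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bogoliubov \cite{bogoliubov}, a condensate has usually been described by a complex number whose phase breaks the gauge symmetry. The phase is selected by an external field that is removed after the thermodynamic limit, and rigorous results link these quasi-averages to condensation \cite{lsy,suto}. In the grand canonical ideal gas, however, the condensate density fluctuates macroscopically \cite{ziff}, and the external field suppresses these fluctuations.

Photons in a dye-filled microcavity show such fluctuations \cite{schmitt2014}, together with phase coherence over finite times \cite{schmitt2016}. How the two fit together is still debated \cite{yukalov,weitz}.

Salasnich, Crisanti, Sarracino and Zannetti \cite{source} proposed to make only the phase classical and to keep the amplitude as an operator. For the ideal gas, their ansatz reproduces correlation functions obtained earlier from the Glauber-Sudarshan representation \cite{loro}, and gives the coherent fraction $\R=\pi/4$. They also conjectured that $\R$ moves from $\pi/4$ to $1$ as the particle reservoir shrinks. Three questions remain. Does any state realize the ansatz when the particles interact? What singles it out among the many ways of breaking the symmetry? What is the crossover?

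The closest rigorous work concerns other settings. Infinite-volume equilibrium states were decomposed into broken-symmetry states in Ref.~\cite{fpv}. Finite-volume broken-symmetry states were built from ground states of lattice models in Refs.~\cite{koma,tasaki}. In the mean-field limit, the Gibbs state was approximated by a mixture of coherent states with fluctuating amplitude \cite{dnn}.

In this paper we answer the first two questions in finite volume, with explicit error bounds and with no weak-coupling or mean-field limit. We build a phase-locked state directly from the thermal density matrix. We then show that the phase-density representation is equivalent to a variational principle: the anomalous average is as large as the gauge-invariant averages allow.

In the last part we apply this result to a finite reservoir. We compute the crossover and turn photon bunching into a prediction for the coherent fraction.

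\section{Phase-density representation of the interacting condensate}

We consider bosons with the Hamiltonian
\begin{equation}
H=\int d{\bf r}\,\psi^\dagger({\bf r})\,h\,\psi({\bf r})
+\frac12\int d{\bf r}\,d{\bf r}'\,v({\bf r}-{\bf r}')\,
\psi^\dagger({\bf r})\psi^\dagger({\bf r}')\psi({\bf r}')\psi({\bf r}),
\end{equation}
where $h=-\hbar^2\nabla^2/2m+U({\bf r})$. The pair potential $v$ is even, bounded and integrable, with $\|v\|_1=\int|v|$. With $N$ the number operator and $K=H-\mu N$, the thermal state is $D=e^{-\beta K}/\mathcal Z$. Our only stability assumption is that $\mathcal Z$ is finite in a neighborhood of $(\beta,\mu)$. Brackets without a subscript denote thermal averages.

The condensate mode $\phi_0$ may be any normalized bounded function in the domain of $h$, so traps are included. We write $a$ for its annihilation operator and set
\[
n=a^\dagger a,\qquad \bar n=\av n,\qquad \epsilon_0=\av{\phi_0|h|\phi_0}.
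\]
In a periodic box, $\phi_0=V^{-1/2}$, $\epsilon_0=0$, $\psi_0=a/\sqrt V$ and $\hat\rho_0=n/V$. The thermodynamic limit is taken at fixed $\beta$, with $\|v\|_1$, $\mu$ and $\rho=\av N/V$ bounded. For operators, $|A|^2=A^\dagger A$ and $\|A\|^2=\Tr A^\dagger A$.

\subsection{Symmetry breaking at fixed symmetric averages}

We call a density matrix $\sigma$ \emph{compatible} with $D$ if
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta N}\sigma e^{-i\theta N}=D .
\label{compat}
\end{equation}
Equivalently, $\av A_\sigma=\av A$ whenever $[A,N]=0$. This is the requirement that the quasi-average of the ideal gas violates \cite{source}.

A compatible state has the thermal energy. Its entropy falls below that of $D$ by at most the Shannon entropy of $N$ \cite{lindblad}. Its grand potential therefore exceeds the equilibrium value by at most $k_BT[1+\ln(1+\av N)]$.

Compatibility does not fix the anomalous average, since $D$ is compatible with itself and has $\av a=0$. The well-defined quantity is
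\begin{equation}
\R_{\max}=\sup_{\sigma\ \rm compatible}\frac{|\av a_\sigma|^2}{\bar n}.
\end{equation}

Our errors will be controlled by
\begin{equation}
\I=\big\|[a,\sqrt D]\big\|^2 ,
\end{equation}
which is the Wigner-Yanase skew information \cite{wy} up to normalization. For a general state it can be as large as $2\bar n+1$. For the thermal state, Appendix~\ref{appA} gives
\begin{equation}
\I\le\frac\beta4\left(\epsilon_0-\mu+2\|v\|_1\|\phi_0\|_\infty^2\av N\right).
\label{Ibound}
\end{equation}
In the box the right side is $\beta(2\rho\|v\|_1-\mu)/4$, which stays bounded as $V\to\infty$.

\subsection{Construction of the phase-locked state}
\label{secB}

Factor the Fock space into the condensate mode and the remaining modes. The condensate number state $|k\rangle$ then defines an isometry from the Fock space of the remaining modes into the full space. With $\Omega=\sqrt D$, set
\begin{equation}
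T_\theta=\sum_{k\ge0}e^{ik\theta}\,\Omega|k\rangle,\qquad
D_\theta=T_\theta T_\theta^\dagger .
\label{state}
\end{equation}
This is the standard decomposition of a mixed state associated with a measurement \cite{hjw}, here the Susskind-Glogower phase measurement \cite{sg}. For the ideal gas its condensate factor is the state $|\theta\rangle$ of Appendix~B of Ref.~\cite{source}.

The $k$th term of $T_\theta$ adds exactly $k$ particles. The terms are thus orthogonal in the Hilbert-Schmidt product, the series converges, and $\Tr D_\theta=\Tr D=1$. For the same reason $D_\theta=e^{i\theta N}D_0e^{-i\theta N}$. Averaging over $\theta$ leaves $\sum_k\Omega|k\rangle\langle k|\Omega=D$. Hence $D_\theta$ is exactly compatible, and we denote its averages by $\av{\cdots}_\theta$.

Our first main result is
\begin{equation}
\boxed{\ \big\langle\,|a-e^{i\theta}\sqrt{n+1}\,|^2\big\rangle_\theta\le2\I .\ }
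\label{main1}
\end{equation}

By gauge covariance it suffices to prove it for $\theta=0$. Let $\Omega_{jk}=\langle j|\Omega|k\rangle$, an operator on the remaining modes, and set $\Omega_{jk}=0$ if an index equals $-1$. For $j,k\ge-1$ define
\begin{equation}
E_{jk}=\Omega_{j+1,k+1}-\Omega_{jk},\qquad
C_{jk}=\sqrt{j+1}\,\Omega_{j+1,k+1}-\sqrt{k+1}\,\Omega_{jk}.
\end{equation}
We have $C_{-1,k}=0$ and $C_{jk}=\langle j|[a,\Omega]|k+1\rangle$ for $j\ge0$, so $\sum_{jk}\|C_{jk}\|^2=\I$. Since $\Omega$ is Hermitian, $E_{kj}=E_{jk}^\dagger$ and
\begin{equation}
C_{jk}+C_{kj}^\dagger=\big(\sqrt{j+1}+\sqrt{k+1}\big)E_{jk}.
\end{equation}
Moreover,
\[
\langle j|(a-\sqrt{n+1})T_0=\sqrt{j+1}\sum_kE_{jk}.
\]
The operator $E_{jk}$ changes the number of particles in the remaining modes by $k-j$, so the terms of this sum are orthogonal. The left side of Eq.~(\ref{main1}) is therefore
\begin{equation}
\sum_{jk}(j+1)\|E_{jk}\|^2
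=\frac12\sum_{jk}(j+k+2)\|E_{jk}\|^2
\le\frac12\sum_{jk}\|C_{jk}+C_{kj}^\dagger\|^2\le2\I ,
\end{equation}
as claimed.

In the box, using $0\le\sqrt{n+1}-\sqrt n\le1$, we obtain
\begin{equation}
\big\langle\,|\psi_0-e^{i\theta}\sqrt{\hat\rho_0}\,|^2\big\rangle_\theta
\le\frac{(1+\sqrt{2\I})^2}{V}=O(1/V).
\end{equation}
The ansatz of Ref.~\cite{source} thus holds in mean square for the true field operator of the interacting gas.

\subsection{Largest anomalous average and uniqueness of the correlations}
\label{secC}

Let $S=(n+1)^{-1/2}a$ be the shift operator, so that $\|S\|_{\rm op}=1$ and $S^\dagger\sqrt{n+1}\,S=\sqrt n$. For any compatible $\sigma$ and any $\theta$, expanding the square gives
\begin{equation}
\delta\equiv\big\|(n+1)^{1/4}(S-e^{i\theta})\sqrt\sigma\big\|^2
=\av{\sqrt n+\sqrt{n+1}}-2\,{\rm Re}\big(e^{-i\theta}\av a_\sigma\big).
\label{delta}
\end{equation}
Since $\delta\ge0$, this bounds $|\av a_\sigma|$ from above. In the other direction, Eq.~(\ref{main1}) and the Schwarz inequality give $|\av a_\theta-e^{i\theta}\av{\sqrt{n+1}}|\le\sqrt{2\I}$. We arrive at our second main result,
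\begin{equation}
\boxed{\ \av{\sqrt{n+1}}-\sqrt{2\I}\ \le\ \sup_\sigma|\av a_\sigma|\ \le\ \tfrac12\av{\sqrt n+\sqrt{n+1}} .\ }
\label{main2}
\end{equation}
Both Eq.~(\ref{main1}) and Eq.~(\ref{main2}) used only $[D,N]=0$ and $\bar n<\infty$. They imply
\begin{equation}
\R_{\max}=\frac{\av{\sqrt n}^2}{\bar n}+o(1)
\qquad\text{whenever}\qquad \frac{1+\I}{\bar n}\to0 .
\label{Rmax}
\end{equation}
For a condensed gas in a box the error is $O(V^{-1/2})$.

H\"older's inequality gives $\av{\sqrt n}^2\ge\bar n^3/\av{n^2}$. In terms of $g^{(2)}(0)=\av{a^{\dagger2}a^2}/\bar n^2$, this means $\R_{\max}\ge1/g^{(2)}(0)-o(1)$. A condensate with bounded $g^{(2)}(0)$ can therefore always break the symmetry without altering any symmetric average. The Bogoliubov value $\R_{\max}=1$ is reached exactly when the variance of $\sqrt{n/\bar n}$ vanishes.

We next show that maximal coherence fixes the other anomalous averages. Let $B$ be an operator that removes $q\ge1$ particles, with $\av{B^\dagger B}<\infty$. Then $S^{\dagger q}B$ conserves $N$ and has its thermal average in $\sigma$. Consequently
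\begin{equation}
\Delta_B\equiv\big|\av B_\sigma-e^{iq\theta}\av{S^{\dagger q}B}\big|
=\Big|\Tr\big[(S^q-e^{iq\theta})\sqrt\sigma\big]^\dagger B\sqrt\sigma\Big| .
\label{DB}
\end{equation}
Write
\[
S^q-e^{iq\theta}=\sum_{l=0}^{q-1}e^{i(q-1-l)\theta}S^l(S-e^{i\theta}).
\]
Lowering the occupation can only decrease the weight $(n+1)^{1/4}$, so $\|(n+1)^{1/4}(S^q-e^{iq\theta})\sqrt\sigma\|\le q\sqrt\delta$. The Schwarz inequality now gives
\begin{equation}
\Delta_B^2\le q^2\,\delta\,\av{B^\dagger(n+1)^{-1/2}B}.
\label{rigid1}
\end{equation}

Take a condensed gas in a box, with each moment of $\hat\rho_0$ bounded in $V$. Call a sequence of compatible states \emph{optimal} if $\av{\psi_0}_\sigma=e^{i\theta}\av{\sqrt{\hat\rho_0}}+o(1)$. The states $D_\theta$ are optimal, and by Eq.~(\ref{delta}) every optimal sequence has $\delta=o(\sqrt V)$.

For $B=a^{\dagger p}a^{p+q}$, the last average in Eq.~(\ref{rigid1}) is $O(V^{2p+q-1/2})$, so $\Delta_B=o(V^{p+q/2})$. Also $S^{\dagger q}B=\sqrt{n!\,(n-q)!}/(n-p-q)!$ for $n\ge p+q$, and it vanishes otherwise. This equals $n^{p+q/2}$ to leading order. Every optimal sequence therefore satisfies
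\begin{equation}
\av{\psi_0^{\dagger p}\psi_0^{\,m}}_\sigma
=e^{i(m-p)\theta}\,\av{\hat\rho_0^{(p+m)/2}}+o(1).
\label{hier}
\end{equation}
The case $m=p$ follows from compatibility, and $m<p$ by conjugation. Conversely, the case $p=0$, $m=1$ is the definition of optimality. The phase-density hierarchy is thus equivalent to maximal coherence.

For the ideal gas, $\hat\rho_0$ becomes exponentially distributed with mean $\Delta\rho=\rho-\rho_c$ \cite{ziff}. Equation~(\ref{hier}) then gives the moments $\Gamma(1+\frac{p+m}2)\,e^{i(m-p)\theta}\Delta\rho^{(p+m)/2}$ of Refs.~\cite{source,loro}. Equation~(\ref{Rmax}) shows in addition that no compatible state can exceed $\pi/4$ in the limit.

Uniqueness extends beyond the condensate mode. Apply the Schwarz inequality to Eq.~(\ref{DB}) without weights, and split $(S-e^{i\theta})\sqrt\sigma$ into its parts with $n\ge L$ and $n<L$. For every integer $L\ge1$ this gives
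\begin{equation}
\Delta_B^2\le q^2\av{B^\dagger B}\left[\frac{\delta}{\sqrt L}+4\,{\rm Prob}(n\le L)\right].
\end{equation}
Suppose that no probability accumulates at $\hat\rho_0=0$. Taking $L\simeq\varepsilon V$, then $V\to\infty$ and finally $\varepsilon\to0$, we find $\Delta_B\to0$ for every optimal sequence and every $B$ with bounded $\av{B^\dagger B}$. All such anomalous averages, for example $\av{a_{\bf k}a_{-\bf k}}_\sigma$, are then given by the thermal expression $e^{iq\theta}\av{S^{\dagger q}B}$. This is the form used in number-conserving theories \cite{ga}.

\subsection{Distribution of the condensate density with a finite reservoir}
\label{secD}

Let $H_0$ describe an ideal gas in an arbitrary trap, with levels $\epsilon_0\le\epsilon_1\le\cdots$ and lowest mode $\phi_0$. We now take
\begin{equation}
D\propto w(N)\,e^{-\beta H_0},
\label{reservoir}
\end{equation}
where $w$ is log-concave: it is supported on an interval and $w(N)^2\ge w(N-1)w(N+1)$. The grand canonical ensemble is $w=e^{\beta\mu N}$. A dye of $M$ molecules with transition energy $E$, which shares $X$ excitations with the photons \cite{klaers,sobyanin}, corresponds to
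\begin{equation}
w(N)=\binom{M}{X-N}\,e^{\beta EN-\beta\lambda N^2/2}.
\label{dye}
\end{equation}
Here we have added a mean-field repulsion $\lambda\ge0$.

We consider sequences of such systems with
\begin{equation}
\bar n\to\infty,\qquad \eta\equiv\max_k{\rm Prob}(N=k)\to0 .
\label{hyp}
\end{equation}
Appendix~\ref{appB} shows that then $\I/\bar n\to0$, so Eq.~(\ref{Rmax}) applies. The condition on $\eta$ cannot be dropped. At strictly fixed $N$, the only compatible state is $D$, and $\R_{\max}=0$.

For the dye, let $M_e=X-\av N$ and $M_g=M-M_e$ be the mean numbers of excited and ground-state molecules. Let
\[
\Sigma^2=\sum_{\alpha\ne0}\nu_\alpha(1+\nu_\alpha),\qquad
\nu_\alpha=\frac1{e^{\beta(\epsilon_\alpha-\epsilon_0)}-1},
\]
be the number variance of the saturated thermal cloud. Assume that $\bar n\to\infty$, $\Sigma/\bar n\to0$ and
\begin{equation}
\bar n^2\left(\frac1{M_e}+\frac1{M_g}+\beta\lambda\right)\to\kappa\in[0,\infty).
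\label{kappa}
\end{equation}
In a three-dimensional box $\Sigma\sim V^{2/3}$, so the condition on $\Sigma$ holds for any macroscopic condensate. Appendix~\ref{appC} shows that $\eta\to0$ and that $x=n/\bar n$ has the limiting density
\begin{equation}
p_\kappa(x)\propto e^{bx-\kappa x^2/2},\qquad x\ge0,
\label{pk}
\end{equation}
where $b$ is fixed by requiring mean one. This truncated Gaussian is familiar from single-mode models \cite{klaers,wurff,weitz} and from the mean-field gas \cite{dnn}. Equation~(\ref{Rmax}) converts it into the coherent fraction. With $J_p(s)=\int_0^\infty y^pe^{sy-y^2/2}dy$, the limit for $\kappa>0$ is
\begin{equation}
\R_{\max}=\frac{J_{1/2}^2}{J_0J_1},\qquad
g^{(2)}(0)=\frac{J_0J_2}{J_1^2},\qquad
\kappa=\frac{J_1^2}{J_0^2},\qquad s\in\mathbb R .
\label{cross}
\end{equation}

As $\kappa$ goes from $0$ to $\infty$, $\R_{\max}$ increases strictly from $\pi/4$ to $1$, and $g^{(2)}(0)$ decreases strictly from $2$ to $1$ (Appendix~\ref{appC}). This establishes the interpolation conjectured in Ref.~\cite{source}. The trap, the reservoir and the repulsion enter only through $\kappa$.

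At $s=0$ the free-energy landscape of Ref.~\cite{weitz} changes from a bowl to a Mexican hat. There $g^{(2)}(0)=\pi/2$ and $\R_{\max}=\Gamma(3/4)^2/\sqrt\pi\simeq0.847$.

\section{Experimental consequences}

Equation~(\ref{cross}) relates the coherent fraction to photon bunching with no adjustable parameter. A prediction remains possible when the reservoir is unknown or the thermal cloud fluctuates strongly.

Take any trap and any log-concave $w$ satisfying Eq.~(\ref{hyp}), and suppose that $g^{(2)}(0)\to g$. Appendix~\ref{appB} shows that $1\le g\le2$ and that every limit point of $\R_{\max}$ obeys
\begin{equation}
\frac\pi4\le\R_-(g)\le\R_{\max}\le\R_+(g)\le1 .
\label{window}
\end{equation}
For $1<g<2$ the upper bound is
\begin{equation}
\R_+(g)=\sqrt{g-1}\,\big[e^{c}\,\Gamma(3/2,c)\big]^2,\qquad c=\frac1{\sqrt{g-1}}-1,
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. The lower bound is given parametrically by
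\begin{equation}
\R_-=\frac{G_{1/2}^2}{G_0G_1},\qquad g=\frac{G_0G_2}{G_1^2},\qquad
G_p=\int_0^1y^pe^{-ty}dy,\qquad t\in\mathbb R .
\end{equation}
Both bounds equal $1$ at $g=1$ and $\pi/4$ at $g=2$, and both are attained within the class (\ref{reservoir}). Thus $\pi/4$ is the smallest value of $\R_{\max}$ in this class, and it occurs only at $g=2$.

The largest experimental value quoted in Ref.~\cite{source} is $g=1.93$. For a mode with this bunching, Eq.~(\ref{window}) gives $0.785<\R_{\max}<0.81$.

\subsection{Relation to interferometric measurements}

The protocol of Ref.~\cite{source} extracts $|\av a|$ from interference with a reference beam, so it needs a way of selecting the phase. Suppose the thermal ensemble is sorted into subensembles by an estimate of the phase, and each is rotated to a common value. Rotations preserve all symmetric averages, so the resulting state is compatible. Every such protocol therefore gives $\R\le\R_{\max}$, and the decomposition into the states $D_\theta$ attains this bound asymptotically.

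These statements concern equilibrium statistics and do not determine how long the phase survives in the dye. Weitz \textit{et al.}~\cite{weitz} argue that in the grand canonical regime this time is comparable to the intensity correlation time. Reaching $\R_{\max}$ would then require tracking the phase on a shorter time scale.

\section{Conclusion}

We have derived the phase-density representation for an interacting Bose gas at positive temperature. It holds in the explicit state (\ref{state}), which leaves every gauge-invariant average unchanged. Its hierarchy of correlation functions characterizes the states of maximal coherence, whose coherent fraction is $\av{\sqrt n}^2/\bar n$. The value $\pi/4$ is the optimum for the ideal gas and the lower end of the finite-reservoir crossover (\ref{cross}).

The results hold whatever the condensate statistics may be, and they do not prove that a given interacting gas condenses. Hard-core potentials are not covered by Eq.~(\ref{Ibound}). For them Eqs.~(\ref{main1}) and (\ref{main2}) remain valid, and the missing step is a proof that $\I=o(V)$.

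\appendix

\section{Bound on the skew information}
\label{appA}

We use a double-commutator estimate of the standard kind \cite{falk}. Let $K_i$ be the eigenvalues of $K$, $p_i$ their thermal weights, and $a_{ij}$ the matrix elements of $a$ in this basis. The logarithmic mean of $\sqrt x$ and $\sqrt y$ is at most their arithmetic mean, so $(\sqrt x-\sqrt y)^2\le\frac14(x-y)\ln(x/y)$. Hence
\begin{equation}
\I=\sum_{ij}|a_{ij}|^2(\sqrt{p_i}-\sqrt{p_j})^2
\le\frac\beta4\sum_{ij}|a_{ij}|^2(p_i-p_j)(K_j-K_i)
=\frac\beta4\av{[a,[K,a^\dagger]]}.
\end{equation}
The sums converge absolutely. Indeed, $K$ is bounded below, $[K,a]$ and $[K,a^\dagger]$ are bounded by a power of $N+1$, and our assumption on $\mathcal Z$ makes all joint moments of $K$ and $N$ finite.

The commutation relations give
\begin{equation}
[a,[K,a^\dagger]]=\epsilon_0-\mu+\int d{\bf r}\,d{\bf r}'\,v({\bf r}-{\bf r}')
\Big[|\phi_0({\bf r})|^2\psi^\dagger({\bf r}')\psi({\bf r}')
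+\phi_0({\bf r})\phi_0^*({\bf r}')\psi^\dagger({\bf r})\psi({\bf r}')\Big].
\end{equation}
Each term in the integral is the second quantization of a one-body operator of norm at most $\|v\|_1\|\phi_0\|_\infty^2$. For the second term this follows from Young's convolution inequality. This proves Eq.~(\ref{Ibound}).

\section{Log-concave condensate statistics}
\label{appB}

\emph{Comparison of distributions.} We use the classical method of counting sign changes \cite{kpb,ent}. Let $p\ne p'$ be distributions whose moments of order $0,\dots,r-1$ agree. Then $p-p'$ changes sign at least $r$ times, since otherwise a polynomial of degree less than $r$ would share its sign pattern.

Suppose it changes sign exactly $r$ times, at $x_1<\dots<x_r$, and let $f^{(r)}>0$. The difference between $f$ and its interpolating polynomial at these points has the sign of $\prod_i(x-x_i)$. Therefore $\av f_p-\av f_{p'}$ has the sign that $p-p'$ takes beyond $x_r$.

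If $p/p'$ is log-concave, then $p>p'$ only on an interval. The case $r=2$ thus gives
\begin{equation}
\text{equal means and $p/p'$ log-concave}\quad\Longrightarrow\quad
\av f_p\le\av f_{p'}\ \text{ for convex } f.
\label{cx}
\end{equation}
The inequality is strict when $f$ is strictly convex and $p\neq p'$.

\emph{The condensate number.} Put $u(N)=w(N)e^{-\beta\epsilon_0N}$. Let $Z_m$ be the canonical partition function of $m$ particles in the excited levels, with energies measured from $\epsilon_0$. The probability of $j$ condensed and $m$ excited particles is
\[
P(j,m)\propto u(j+m)Z_m .
\]
Convolutions and pointwise limits preserve log-concavity of sequences \cite{kg}. Since $Z_m$ is a convolution of geometric sequences, both $Z_m$ and $P_j=\sum_mP(j,m)$ are log-concave.

Apply Eq.~(\ref{cx}) with $p'$ the geometric distribution of mean $\bar n$. It shows that every moment of $n/\bar n$ is bounded as $\bar n\to\infty$, and that $\av{n^2}\le2\bar n^2+\bar n$. With $f(x)=\max(1-x,0)$ it gives $P_0\le1/(1+\bar n)$.

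\emph{The skew information.} Since $D$ is diagonal in the occupation numbers,
\begin{equation}
\I=\sum_{j,m}(j+1)\Big(\sqrt{P(j+1,m)}-\sqrt{P(j,m)}\Big)^2
\le\sum_{j,m}(j+1)\,|P(j+1,m)-P(j,m)| .
\end{equation}
Let $N^*$ maximize $u$. At fixed $m$, $P(j,m)$ increases up to $j^*=\max(N^*-m,0)$ and then decreases. Summation by parts bounds the sum over $j$ by $2j^*P(j^*,m)+\sum_jP(j,m)$. Hence
\begin{equation}
\I\le1+2\av{n\,{\bf 1}_{N=N^*}}\le1+2\sqrt{\eta\av{n^2}},
\end{equation}
which is $o(\bar n)$ under Eq.~(\ref{hyp}).

\emph{The limiting distribution.} We have $\max_jP_j\le\sum_mP(j^*,m)\le\eta+P_0\to0$. The log-linear interpolation of $P_j$ is a log-concave function. It differs in $L^1$ from the step function $P_{\lfloor x\rfloor}$ by at most $2\max_jP_j$.

Weak limits of log-concave distributions are log-concave \cite{borell}. Along subsequences, $n/\bar n$ therefore converges, with all its moments, either to the constant $1$ or to a log-concave density $p$ on $[0,\infty)$. In the first case $g=1$ and $\R_{\max}\to1$. In the second, $p$ has mean $1$ and second moment $g$, and $\R_{\max}\to\av{\sqrt x}_p^2$.

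\emph{The bounds.} Equation~(\ref{cx}) with $p'=e^{-x}$ gives $g\le2$ and $\av{\sqrt x}_p\ge\Gamma(3/2)$. Equality in either holds only for $p=e^{-x}$.

For $1<g<2$, consider two densities with the same mean and second moment as $p$. The first, $p_+$, is the exponential density of scale $\sqrt{g-1}$ starting at $1-\sqrt{g-1}$. The second, $p_-$, is proportional to $e^{-tx/\ell}$ on $[0,\ell]$ and zero elsewhere. It exists because $G_0G_2/G_1^2$ runs continuously from $1$ to $2$ as $t$ runs over the real line.

On the support of $p_\pm$, the ratio $p/p_\pm$ is log-concave, and outside it $p-p_\pm\ge0$. Unless the difference vanishes, its sign pattern is therefore $(+,-,+,-)$ for $p_+$ and $(-,+,-,+)$ for $p_-$. The third derivative of $\sqrt x$ is positive, so the comparison with $r=3$ gives
\[
\av{\sqrt x}_{p_-}\le\av{\sqrt x}_p\le\av{\sqrt x}_{p_+}.
\]
Squaring yields Eq.~(\ref{window}). The bounds are attained by a single mode with $u(j)=p_\pm(j/L)$ and $L\to\infty$.

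\section{Crossover for the dye reservoir}
\label{appC}

We first show that the thermal cloud fluctuates little. The distribution of $m$ is proportional to $Z_mW(m)$, where $W(m)=\sum_{k\ge m}u(k)$ is log-concave and nonincreasing. Since $W$ is nonincreasing, the mean $\bar m$ equals that of a free cloud $Z_mz^m$ with some $z\le1$. Equation~(\ref{cx}) bounds the variance of $m$ by that of this free cloud, which is at most $\Sigma^2$. By Chebyshev's inequality, $m-\bar m=o(\bar n)$ with probability tending to one.

For the weight (\ref{dye}),
\begin{equation}
\ln\frac{u(N)^2}{u(N-1)u(N+1)}
=\ln\Big(1+\frac1{X-N}\Big)+\ln\Big(1+\frac1{M-X+N}\Big)+\beta\lambda .
\end{equation}
Finiteness of $\kappa$ forces $M_e,M_g\gg\bar n$. The right side is then $[\kappa+o(1)]/\bar n^2$, uniformly for $N-\av N=O(\bar n)$. Summing twice, for $m-\bar m=o(\bar n)$ and $x=j/\bar n\le C$ we get
\begin{equation}
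\ln\frac{u(m+j)}{u(m)}=bx-\frac\kappa2x^2+o(1).
\end{equation}
Here $b$ may vary along the sequence but does not depend on $m$. Conditioned on $x\le C$, an event of probability at least $1-1/C$, the distribution of $x$ is thus proportional to $e^{bx-\kappa x^2/2}$, up to a vanishing error.

The coefficient $b$ stays bounded. If $b\to+\infty$ along a subsequence, taking $C=4$ would make the mean of $x$ exceed one. If $b\to-\infty$, then $x\to0$ in probability, which is impossible with mean one and bounded second moment.

Letting $C\to\infty$, every limiting distribution has the form (\ref{pk}). The mean is strictly increasing in $b$, so the limit is unique. For typical $m$ and $x\le C$, each value of $N=m+j$ has conditional probability $O(1/\bar n)$. Hence $\limsup\eta\le1/C$ for every $C$, that is, $\eta\to0$. The substitution $y=\sqrt\kappa\,x$ in Eq.~(\ref{Rmax}) now gives Eq.~(\ref{cross}).

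For $\kappa>\kappa'$, the densities $p_\kappa$ and $p_{\kappa'}$ have equal means and a log-concave ratio. Equation~(\ref{cx}) with $f=-\sqrt x$ and $f=x^2$ gives the strict monotonicity of $\R_{\max}$ and $g^{(2)}(0)$.

As $\kappa\to0$, $p_\kappa$ tends to $e^{-x}$ and $\R_{\max}\to\pi/4$. For large $\kappa$, comparison with the Gaussian of mean $1$ and variance $1/\kappa$ gives $g^{(2)}(0)\le1+1/\kappa$. Together with $\R_{\max}\ge1/g^{(2)}(0)$, this shows that both tend to $1$.

\end{document}
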